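# The Most That Longer Lists Can Yield: Optimal Strategyproof Matching in Random Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** When students list only $d$ schools, some of them remain unassigned while seats stay empty. This loss is well understood for particular mechanisms. In a large balanced market with uniformly random lists, it is about $(\ln 2)/d$ under Serial Dictatorship and about $e^{-\sqrt d}$ under Deferred Acceptance with independent lotteries. These rates leave open how much of the loss is due to short lists, how much to incentive constraints, and how much to the choice of mechanism.

We determine the asymptotics of the smallest loss attainable by *any* strategyproof mechanism, allowing schools to differ in capacity and popularity. In the market above the answer is $e^{-d+(2+o(1))\sqrt d}$, while a maximum matching loses $e^{-d+O(\ln d)}$. Strategyproofness therefore costs $(2+o(1))\sqrt d$ additional list entries. With a constant fraction of spare seats, the optimal loss falls to $e^{-(1+o(1))d^2\ln d}$. In both cases Deferred Acceptance, under any priorities, needs lists of length at least of order $d^2$ to do as well. Our mechanisms are exactly strategyproof and feasible at every preference profile.

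## 1 Introduction

A school district wants students to be able to report their preferences honestly, and it wants as few of them as possible to end up without a school from their list. The two goals conflict. A mechanism that always finds a maximum matching tends to move flexible students down their lists, so it rewards those who appear inflexible. Districts therefore use mechanisms such as Serial Dictatorship or Deferred Acceptance, and they limit the number of unassigned students by encouraging longer lists.

Faenza and Vuorinen [2025] quantified what longer lists achieve under Serial Dictatorship. They consider $n$ single-seat schools and uniformly random lists of length $d$, and show that in the large-market limit each of the first $n$ students is more likely to be matched when $d$ grows. Their bounds imply that a fraction $(\ln 2+o(1))/d$ of these students remains unmatched. They examine multiple seats and non-uniform lists numerically, and they ask what happens under other mechanisms.

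We study this question for all strategyproof mechanisms at once. Given lists of length $d$, how few students can be left unmatched?

### 1.1 Our Contributions

The *loss* of a mechanism is the expected number of matches by which it falls short of filling the smaller side of the market, divided by the number of students. As in the work above, $d$ is fixed while the market grows. For single-seat, equally popular schools, our results are as follows.

| Students per seat | Deferred Acceptance, any priorities | Best strategyproof mechanism | Maximum matching |
|---|---|---|---|
| $\rho<1$ | $\ge e^{-O(d)}$ | $e^{-d^2\ln d+O(d^2)}$ | $0$ for large $d$ |
| $\rho=1$ | $\ge e^{-\sqrt d-O(1)}$ | $e^{-d+(2+o(1))\sqrt d}$ | $e^{-d+O(\ln d)}$ |
| $\rho>1$ | $\ge e^{-\gamma\rho d}$, for some $\gamma<1$ | $e^{-\rho d+O(\ln d)}$ | $e^{-\rho d+O(\ln d)}$ |

**1. The optimal loss in balanced markets.** Theorem 1 gives the first two terms of the optimal exponent, with exact constants, for any finite set of school types. The first term depends only on the least popular schools. The second is the price of strategyproofness, and it also depends on the most over-demanded schools.

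**2. The optimal loss in unbalanced markets.** Theorem 2 treats the two remaining regimes. With spare seats, the optimal loss is positive but decays faster than exponentially. With excess students, strategyproofness costs at most a polynomial factor in $d$.

**3. Exactly strategyproof mechanisms.** Our mechanisms share seats fractionally and then draw a matching with the resulting probabilities. The sharing rule is truthful on trees, but in a finite market a student can influence her own offers through a cycle. Theorem 3 removes this influence at an arbitrarily small cost.

**4. Comparison with standard mechanisms.** No choice of priorities brings Deferred Acceptance close to the optimum (Proposition 1). This includes Serial Dictatorship in any order.

### 1.2 Organization of the Paper

Section 2 introduces the finite market, the sharing rule, and a limiting market on a tree, and it states our results. Section 3 first connects the two markets, then analyzes the tree, and finally proves the lower bounds. Section 4 concludes. Appendix A proves the bounds for Deferred Acceptance and for maximum matchings.

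### 1.3 Related Literature

Markets with short random lists were studied by Immorlica and Mahdian [2015] and by Kojima and Pathak [2009]. Arnosti [2022, 2023] analyzes the number of matches under Deferred Acceptance with different lotteries. For independent priorities, Kanoria, Min and Qian [2021] show that an $e^{-(1+o(1))\sqrt d}$ fraction of a balanced market is unmatched when $1\ll d\ll\ln^2 n$. Potukuchi and Singh [2024] show that $\ln^2 n$ is the sharp threshold for matching everyone. To our knowledge, $e^{-(1+o(1))\sqrt d}$ is the smallest loss established in this literature for a strategyproof mechanism in the balanced market, and its lower bounds concern particular mechanisms.

The conflict between size and incentives has mostly been studied in the worst case or axiomatically. Krysta et al. [2014] obtain a $1-1/e$ fraction of the maximum matching truthfully. See also Afacan, Bó and Turhan [2018] on assignment maximization, and Basteck and Ehlers [2026] on waste. Ortega and Klein [2023] compare ranks under standard strategyproof mechanisms with optimal ranks.

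We use several known ideas:

- The link between incentive compatibility and submodular functions appears in Ashlagi and Shi [2016]. We reprove the version we need.
- Our schools ration by the uniform rule [Sprumont 1991]. The simplest case of our sharing rule is essentially fractional Deferred Acceptance with equal priorities [Kesten and Ünver 2015]; see also Alkan and Gale [2003].
- Passing to a tree is the objective method of Aldous and Steele [2004].
- Our test for nearby cycles is similar in spirit to propose-test-release [Dwork and Lei 2009].

### 1.4 Notation

We index students by $i$, schools by $j$, school types by $a$, and list positions by $k$. We write $x_+=\max(x,0)$. The symbols $o_n(1)$ and $o(n)$ refer to $n\to\infty$ with $d$ fixed. All other asymptotic notation refers to $d\to\infty$. Implied constants, and the constants $c,C>0$, may depend on the school types and on a fixed parameter $\varepsilon$, but not on $d$ or $n$.

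## 2 Models and Results

### 2.1 A Finite Random Market Model

**Model description.** Fix a finite set of school types. Type $a$ has a share $\pi_a>0$, an integer capacity $q_a\ge1$, and a popularity $\rho_a>0$, with $\sum_a\pi_a=1$. There are $n$ schools, of which $(\pi_a+o_n(1))n$ have type $a$. We write $q_j$ and $\rho_j$ for the capacity and popularity of school $j$.

There are $m=\lfloor\sum_j\rho_j\rfloor$ students. Each independently draws schools from the distribution $p_j\propto\rho_j$, discarding repetitions, until she has $d$ of them. These are her acceptable schools, in order of preference. A student who lists $j$ is an *applicant* of $j$. In the limit, a school of type $a$ has a Poisson$(\rho_a)$ number of applicants in each of the $d$ positions.

Let $\bar\rho=\sum_a\pi_a\rho_a$ and $\bar q=\sum_a\pi_aq_a$. The market is *balanced* if $\bar\rho=\bar q$. Our results involve four further parameters:
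$$
\rho_*=\min_a\rho_a,\qquad q_*=\min_a q_a,\qquad Q=\max\{q_a:\rho_a=\rho_*\},\qquad \kappa=\max_a\frac{\rho_a}{q_a}.
$$

A *mechanism* maps reported lists to a lottery over matchings. These matchings respect capacities and assign students only to schools they listed. A mechanism is *strategyproof* if, whatever the others report and for every $k$, a student maximizes her probability of receiving one of her top $k$ schools by reporting truthfully. Equivalently, truth-telling is dominant for every utility function consistent with her list.

The *loss* of a mechanism is
$$
\frac1m\Big(\min\Big\{m,\sum_jq_j\Big\}-\mathbb E[\text{number of matched students}]\Big).
$$
For each $n$, take the infimum of the loss over all strategyproof mechanisms. Let $L(d)$ denote any limit point of these infima as $n\to\infty$. Our estimates hold for every choice of limit point.

**Main results.**

**Theorem 1.** *If $\bar\rho=\bar q$, then*
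$$
L(d)=\exp\Big(-\rho_*d+(2+o(1))\sqrt{\rho_*Q\kappa\, d}\Big).
$$

**Theorem 2.**

*(a) If $\bar\rho<\bar q$, then $L(d)=\exp(-q_*d^2\ln d+O(d^2))$.*

*(b) If $\bar\rho>\bar q$, then $L(d)=\exp(-\rho_*d+O(\ln d))$.*

The upper bounds are attained by mechanisms that are strategyproof for true and reported lists of every length. The lower bounds hold even if students may only report lists of length exactly $d$, and even if the mechanism knows the distribution of lists.

**Menus.** A *menu* is a nondecreasing submodular function $f$ from sets of schools to $[0,1]$, with $f(\emptyset)=0$. A student who faces $f$ and reports $(j_1,j_2,\dots)$ receives $j_k$ with probability
$$
f(\{j_1,\dots,j_k\})-f(\{j_1,\dots,j_{k-1}\}).
$$
The *load* of a school is the sum of these probabilities over its applicants.

**Lemma 1.**

*(a) Suppose that each student faces a menu determined by the others' reports, and that loads never exceed capacities. Then the resulting probabilities are those of a strategyproof mechanism.*

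*(b) Under a mechanism that is strategyproof on lists of length $d$, each student faces a menu determined by the others' reports, defined on sets of size at most $d$.*

### 2.2 A Sharing Rule and a Tree Market Model

The sharing rule has three parameters: a number $h\in\mathbb N\cup\{\infty\}$, a *basic share* $w\in(0,1/2]$, and a *bonus budget* $\theta\in[0,1]$. If $h$ is finite, we require $hw\le1$.

Every school orders all students by an independent uniform lottery. Its first $h$ applicants are *reserve* applicants, and the rest are *ordinary*. When $h=\infty$, everyone is a reserve applicant, and $w$ and $\theta$ play no role.

**Students.** Suppose that each school $j$ makes a student an *offer* $W_j\in[0,1/2]$. Put $b_j=(W_j-w)_+$ if she is ordinary at $j$, and $b_j=0$ otherwise. She faces the menu
$$
f(J)=\min\Big\{1,\ \sum_{j\in J}(W_j-b_j)+\min\Big(\theta,\sum_{j\in J}b_j\Big)\Big\}.\tag{1}
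$$
This is a menu because sums and truncations preserve monotonicity and submodularity. In words, she accepts offers in order of preference until she holds one unit. Whatever she takes above $w$ as an ordinary applicant is charged to her bonus budget.

Let $J$ be the set of schools she ranks above $j$. Her *residual* at $j$ is $R=1-f(J)$, and her *remaining bonus* is $B=(\theta-\sum_{j'\in J}b_{j'})_+$. Her *claim* at $j$ is
$$
D=\begin{cases}R&\text{if she is a reserve applicant,}\\ \min(R,w+B)&\text{if she is ordinary.}\end{cases}
$$
By (1), she takes $\min(W_j,D)$ from $j$. Her claim is continuous and nonincreasing in the offers from $J$.

**Schools.** For a supply $s\ge0$ and claims $D_1,\dots,D_r$, define
$$
U(s;D_1,\dots,D_r)=\max\Big\{W\in[0,\tfrac12]:\ W+\sum_{l=1}^r\min(W,D_l)\le s\Big\}.
$$
A school of capacity $q$ offers each ordinary applicant $U(q-hw;\cdot)$, evaluated at the claims of the other ordinary applicants. Put
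$$
T=\min\Big\{q-hw,\sum_{i\text{ ordinary}}\min(D_i,\tfrac12)\Big\},
$$
with $T=0$ if $h=\infty$. The school offers each reserve applicant $U(q-T;\cdot)$, evaluated at the claims of the other reserve applicants.

An applicant's offer does not depend on her own claim. It is continuous and nonincreasing in the other claims.

**Lemma 2.** *If every applicant takes the smaller of her offer and her claim, the load of the school is*
$$
\min\Big\{q,\ T+\sum_{i\text{ reserve}}\min(R_i,\tfrac12)\Big\}.
$$

The bonus budget prevents students from filling up long before the end of their lists. The reserve applicants allow a school with little demand to fill up despite this restriction.

**Dynamics.** Start with offers $W^0=0$. Given offers $W^t$, compute the claims $D^t$, and from them the offers $W^{t+1}$. Both steps reverse order, so $W^t$ is nondecreasing in $t$.

**The tree market.** A root student lists $d$ schools, which independently have type $a$ with probability $\pi_a\rho_a/\bar\rho$. For each position $k$, a school of type $a$ has an independent Poisson$(\rho_a)$ number of further applicants who rank it $k$-th. Each of them lists $d-1$ new schools, and so on.

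On this tree, the offers $W^t$ converge to limits that satisfy the sharing rule. The root's $d$ offers, together with her status at each school, are i.i.d., because they depend on disjoint subtrees.

Let $(R_k,B_k)$ be the root's residual and remaining bonus at position $k$ under the limiting offers, and let $R_{d+1}$ be her residual after the last position. The further applicants of a school carry independent copies of $(R_k,B_k)$, according to the position $k$ in which they list it. The unmatched fraction in the tree market is
$$
u=\mathbb E R_{d+1}.
$$

### 2.3 From the Tree to the Finite Market

**Theorem 3.** *Fix $d$, parameters $(h,w,\theta)$, and $\delta>0$. There is a mechanism, strategyproof on lists of every length, whose expected fraction of unmatched students is at most $u+\delta$ for all large $n$.*

The upper bounds in Theorems 1 and 2 therefore reduce to estimates of $u$.

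### 2.4 Implications and Comparisons

**Deferred Acceptance.** In the next two statements, the loss again means any limit point as $n\to\infty$.

**Proposition 1.** *Consider student-proposing Deferred Acceptance with arbitrary priorities, chosen independently of the lists. For large $d$, its loss is at least*

- *$e^{-O(d)}$ if $\bar\rho<\bar q$;*
- *$e^{-\sqrt{\rho_*d}-O(1)}$ if $\bar\rho=\bar q$;*
- *$e^{-\gamma\rho_*d}$ if $\bar\rho>\bar q$, where $\gamma<1$ depends only on the types.*

To reach a small loss $\delta$ in a balanced market, Deferred Acceptance thus needs lists of length at least about $\ln^2(1/\delta)/\rho_*$. An optimal strategyproof mechanism needs about $\ln(1/\delta)/\rho_*$.

**The price of strategyproofness.**

**Proposition 2.** *For large $d$, a maximum matching has loss $0$ if $\bar\rho<\bar q$, and loss $e^{-\rho_*d+O(\ln d)}$ otherwise.*

Combining this with Theorem 1 gives the price in a balanced market. To do as well as a maximum matching on lists of length $d$, a strategyproof mechanism needs $(2+o(1))\sqrt{Q\kappa d/\rho_*}$ additional entries, and that many suffice.

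### 2.5 Discussion of the Model

The term $2\sqrt d$ has a simple source in the uniform balanced market. A menu does not depend on the student's own list. If it matches her on almost every list of length $d$, submodularity forces her first $d-l$ entries to supply about $1-l/d$ units or more, on average. She then has only about $l/d$ left for a school in the $l$-th position from the end.

A school therefore cannot expect to fill if it has only about $\sqrt d$ applicants, all within about $\sqrt d$ positions of the ends of their lists. Such schools are roughly $e^{2\sqrt d}$ times more common than schools with no applicants at all.

Our only objective is the probability of being matched, which is also the main criterion of Faenza and Vuorinen. Our mechanisms need not be stable or ex post efficient, and in balanced markets they often assign schools far down a list. Their incentive guarantee concerns the lottery, before the final matching is drawn. We have not optimized the market size required by Theorem 3.

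## 3 Proofs of Main Results

### 3.1 Connections Between the Tree and the Finite Market

*Proof of Lemma 1.* (a) The polytope of fractional assignments with integer capacities is integral, so the probabilities are realized by a lottery over matchings. Let $J$ be a student's true top $k$ schools. Reporting truthfully gives $J$ probability $f(J)$.

Under any other report, consider the marginal value of a listed school $j\in J$. By submodularity, it can only increase if we delete the predecessors of $j$ that lie outside $J$. The resulting marginals telescope to at most $f(J)$.

(b) Fix the others' reports. By strategyproofness, all lists that begin with the set $J$ give $J$ the same probability, which we call $f(J)$, and no list gives it more. Clearly $f$ is nondecreasing.

Let $J\subseteq J'$ and $j\notin J'$, with $|J'|<d$. A list that begins with $J$, then $J'\setminus J$, then $j$, gives the set $J\cup\{j\}$ probability $f(J)+f(J'\cup\{j\})-f(J')$. This is at most $f(J\cup\{j\})$, which is submodularity. ∎

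*Proof of Lemma 2.* Consider applicants who share a supply $s$. Let $\lambda$ be the largest number in $[0,1/2]$ with $\sum_i\min(\lambda,D_i)\le s$. For $0\le x\le\min(D_i,1/2)$, the conditions $x\le\lambda$ and $x\le U(s;D_{-i})$ both say that $\sum_l\min(x,D_l)\le s$.

Hence applicant $i$ takes $\min(\lambda,D_i)$, and the group takes $\min\{s,\sum_i\min(D_i,1/2)\}$. Apply this first to the ordinary applicants and then to the reserve applicants. ∎

*Proof of Theorem 3.* We use integers $t,M,S$, to be chosen at the end. Fix the schools' lotteries. Modify the dynamics so that a school with more than $M$ applicants always offers $0$. The offers are still nondecreasing in $t$. By Lemma 2, at every profile,
$$
\sum_i\min(W^t_{ij},D^t_{ij})\le\sum_i\min(W^{t+1}_{ij},D^t_{ij})\le q_j.\tag{2}
$$

Let $G$ be the bipartite graph joining students to the schools they report. A *ball* is the subgraph induced by the vertices within a given distance of its center.

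**The mechanism.** For every student $i$ and school $j$, consider the profile in which $i$'s report is replaced by the single school $j$. Let $\widehat W_{ij}$ be the offer $W^t_{ij}$ at that profile. Her status at $j$ is also read from that profile.

For $s=1,\dots,S$, put $r_s=2t+2s$. Say that $j$ is *withheld from $i$ in layer $s$* if the ball of radius $r_s$ around $j$ in $G-i$ contains a cycle. Let $f_{is}$ be the menu (1) with offers $\widehat W_{ij}$, except that withheld schools offer $0$. Student $i$ faces the menu
$$
f_i=\frac1{S+M}\sum_{s=1}^Sf_{is}.
$$
This menu does not depend on her report. By Lemma 1(a), strategyproofness follows once we check capacities.

**Feasibility.** The offer $W^t_{ij}$ is computed along non-backtracking walks from $j$ that have length less than $2t$ and do not start with the edge to $i$. If $i$ lists $j$ and the ball of radius $2t$ around $j$ is a tree, these walks never meet $i$. In that case $\widehat W_{ij}=W^t_{ij}$.

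Fix a school $j$. Let $r\in\mathbb N\cup\{\infty\}$ be the smallest radius at which its ball in $G$ contains a cycle. We bound the load of $j$ under the menus of layer $s$.

- *Suppose $r>r_s+2$.* For every school listed by an applicant of $j$, the ball of radius $r_s$ is a tree. None of these schools is withheld, and their offers to their applicants agree with $W^t$. By (2), the load is at most $q_j$.

- *Suppose $r\le r_s$.* Take a breadth-first tree of the ball of radius $r$, and an edge of the ball outside this tree. This edge and the tree paths from $j$ to its two endpoints together contain a cycle. Each path contains at most one applicant of $j$. Deleting any other applicant leaves the paths and the edge intact, so $j$ is withheld from all but at most two applicants. Offers are at most $1/2$, so the load is at most $1\le q_j$.

- *Suppose $r_s<r\le r_s+2$.* This happens in at most one layer, and there the load is at most $M/2$.

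The load under the menus $f_i$ is therefore at most $(Sq_j+M/2)/(S+M)\le q_j$.

**Performance.** Choose $t$ so that the root's expected final residual under $W^t$ in the tree market is at most $u+\delta/4$. Choose $M$ so that, with probability at least $1-\delta/4$, no school within distance $2t+1$ of the root has more than $M$ applicants. Finally, choose $S$ with $M/(S+M)\le\delta/4$.

Explore a ball of fixed radius around a student in the finite market. Each unexplored student lists a given school of type $a$ in a given position with probability $(\rho_a+o_n(1))/m$. Any bounded number of exploration steps revisits a vertex with probability $o_n(1)$. Hence the ball converges in total variation to the corresponding ball of the tree market.

If her ball of radius $r_S+1$ is a tree, none of her schools is withheld from her. She is therefore unmatched with probability at most $u+3\delta/4+o_n(1)$. ∎

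### 3.2 Tree Market: Upper Bounds

Consider a school of type $a$ that has, for each $k$, a Poisson$(\rho_a)$ number of applicants carrying independent copies of $(R_k,B_k)$. Let $v_a$ be its expected unused capacity under the sharing rule.

The Poisson identity $\mathbb E[N\phi(N)]=\mathbb E[N]\,\mathbb E[\phi(N+1)]$ shows that its expected load is
$$
\rho_a\sum_{k=1}^d\mathbb E[R_k-R_{k+1}\mid\text{the root's $k$-th school has type }a].
$$
Multiplying by $\pi_a$, summing over $a$ and telescoping gives
$$
\sum_a\pi_av_a=\bar q-\bar\rho(1-u).\tag{3}
$$

This identity lets us avoid solving for the distribution of the offers. In a balanced market, it suffices to show either that students rarely remain unfilled or that schools rarely do.

*Proof of the upper bound in Theorem 1.* Fix $\varepsilon\in(0,1/2)$, let $d$ be large, and set
$$
g=\lceil d^{1/4}\rceil,\quad w=\frac{1-\varepsilon}{\kappa d},\quad \theta=1-(d-g)w,\quad h=\Big\lceil\frac d{\sqrt{\ln d}}\Big\rceil,\quad \varphi=\frac{\varepsilon}{12\kappa}.
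$$
These parameters are admissible because $\kappa\ge1$ in a balanced market.

Let $(R,B)$ be distributed as $(R_k,B_k)$ for a uniformly random $k\in\{1,\dots,d\}$. The other applicants at a school of type $a$ then form a Poisson$(\rho_ad)$ sample of independent copies of $(R,B)$. These copies are independent of that school's lottery.

A reserve applicant is always offered at least $w$, since $q-T\ge hw$. Let $\sigma$ be the probability that the root is a reserve applicant at a given position. Since $\mathbb E[1/(1+N)]\le1/\mathbb EN$ for a Poisson variable $N$, we have $\sigma\le h/(\rho_*d)=o(1)$.

**Case 1: $\mathbb P(\min(R,B)>d^{-1/2})\le\varphi$.** We show that students almost always fill up.

Suppose the root is ordinary at a school of type $a$ with $N$ applicants in total. Let $A$ count the other ordinary applicants with $\min(R,B)>0$. All the remaining ones claim at most $w$.

Except with probability $e^{-\Omega(d)}$, we have $N\le(1+\varepsilon/2)\rho_ad$, and hence $q_a-Nw\ge\varepsilon q_a/2$. The definition of $U$ then gives
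$$
W\ge\min\Big\{\frac12,\ w+\frac{\varepsilon q_a}{2(1+A)}\Big\}.\tag{4}
$$

We use (4) twice. First, $1+A\le N\le2\kappa q_ad$. So at each position, independently and with probability at least $1/2$, the root is ordinary and is offered at least $w+\varepsilon/(4\kappa d)$. Such a position lowers $\min(R_k,B_k)$ by $\Omega(1/d)$ or brings it to zero.

The expected number of positions with $0<\min(R_k,B_k)\le d^{-1/2}$ is therefore $O(\sqrt d)$. By the assumption of this case, $\mathbb P(\min(R,B)>0)\le2\varphi$.

It follows that $1+A\le3\varphi\rho_ad$, except with probability $e^{-\Omega(d)}$. The second use of (4) then gives $W\ge w+2/d$. Call a position *bad* if the root is ordinary there and $W<w+2/d$. Positions are bad independently, each with probability $e^{-\Omega(d)}$.

Suppose that at most $g$ positions are bad and at most $d/4$ are reserve positions. Then, summing over the root's list,
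$$
\sum_j(W_j-b_j)\ge(d-g)w=1-\theta,\qquad \sum_jb_j\ge\Big(\frac{3d}4-g\Big)\frac2d\ge\theta,
$$
so $R_{d+1}=0$. Consequently
$$
u\le\big(de^{-\Omega(d)}\big)^g+2^d\sigma^{d/4}=e^{-\omega(d)},
$$
which is stronger than required.

**Case 2: $\mathbb P(\min(R,B)>d^{-1/2})>\varphi$.** We show that students keep a residual almost to the end of their lists, so that schools almost always fill up.

Let $X_k=(W_k-w)/w$ if the root is a reserve applicant at position $k$, where $W_k$ is her offer there. Let $X_k=0$ otherwise, and put $X=\sum_kX_k$. By (1),
$$
R_k\ge w\,(d-k+1-g-X).\tag{5}
$$
In particular, $\beta=\mathbb P(R<w)$ satisfies
$$
d\beta\le g+1+\mathbb EX.\tag{6}
$$

*We claim that $\mathbb EX\le g$.* Consider a school at which the root is a reserve applicant. By Chernoff bounds, the following statements hold outside an event of probability $e^{-\Omega(h)}$:

- The school has $\Omega(d)$ ordinary applicants with claims above $d^{-1/2}$. Hence $T=q-hw$, and the $h$ reserve applicants share exactly $hw$.
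- At least $\varphi h/2$ of the other reserve applicants have residuals above $d^{-1/2}$.

The root's offer $W$ then satisfies $(\varphi h/2)\min(W,d^{-1/2})\le hw$. This forces $W\le2w/\varphi<d^{-1/2}$.

Let $Z$ count the other reserve applicants with residual below $w$. Summing over the other reserve applicants, we have
$$
hw\ \ge\ W+\sum_i\min(W,R_i)\ \ge\ (h-Z)w+\frac{\varphi h}2(W-w).
$$
Thus $X_k\le2Z/(\varphi h)$. Given that the root is a reserve applicant, $Z$ has mean at most $h\beta$. On the exceptional event we use $X_k\le1/(2w)=O(d)$. Together with (6), this yields
$$
\mathbb EX\le\frac{2\sigma}{\varphi}\,d\beta+o(1)\le\frac{2\sigma}\varphi\,(g+1+\mathbb EX)+o(1).
$$
Since $\sigma=o(1)$ and $X$ is bounded, the claim follows.

Now fix a type $a$, and put $s=\sqrt{\rho_a\kappa d/q_a}$. By (5) and the claim,
$$
\Gamma:=\sum_{k=1}^d\mathbb E\,e^{-s\min(R_k,1/2)}\le de^{-s/2}+\mathbb E\int_0^\infty e^{-sw(x-g-X)_+}\,dx\le\frac1{sw}+2g+1.
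$$

By Lemma 2, a school has unused capacity only if $\sum_{i\text{ reserve}}\min(R_i,1/2)<q_a$. Either this sum runs over all its applicants, or it runs over exactly $h$ independent ones. The exponential Markov inequality, applied to both possibilities, gives
$$
v_a\le q_ae^{sq_a}\Big(e^{-\rho_a(d-\Gamma)}+(\Gamma/d)^h\Big).
$$
Since $\Gamma=O(\sqrt d)$, we have $(\Gamma/d)^h=e^{-\omega(d)}$. Substituting $s$ and $w$,
$$
v_a\le\exp\Big(-\rho_ad+\Big(1+\frac1{1-\varepsilon}\Big)\sqrt{\rho_aq_a\kappa d}+O(d^{1/4})\Big).
$$
For large $d$, the dominant types are those with $\rho_a=\rho_*$ and $q_a=Q$. By (3), $u=\sum_a\pi_av_a/\bar\rho$ obeys their bound. Apply Theorem 3 and let $\varepsilon\to0$. ∎

*Proof of the upper bounds in Theorem 2.* Take $h=\infty$. Claims then equal residuals, and $R_k=(1-W_1-\dots-W_{k-1})_+$.

(a) By (3), some type has $v_a\ge\bar q-\bar\rho$. With probability $\Omega(1)$, a school of that type has $\Omega(1)$ unused capacity, and it then offers $\Omega(1)$ to an additional applicant. So each of the root's i.i.d. offers is $\Omega(1)$ with probability $\Omega(1)$. This gives $\sum_k\mathbb P(R_k>0)=O(1)$.

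Let $A_k$ count the other applicants with positive claims at her $k$-th school. By the last estimate, $\sum_kA_k$ is stochastically dominated by a Poisson$(Cd)$ variable. Also $W_k\ge q_*/(2q_*+A_k)$, so by convexity
$$
\sum_kW_k\ge\frac{q_*d^2}{2q_*d+\sum_kA_k}.
$$
The root fills up unless $\sum_kA_k>z:=q_*d(d-2)$. Hence
$$
u\le(eCd/z)^z=\exp(-q_*d^2\ln d+O(d^2)).
$$

(b) Put $\eta=1-\bar q/\bar\rho$. By (3), $u\ge\eta$, so $\mathbb P(R_k\ge\eta/2)\ge\eta/2$ for every $k$. Except with probability $e^{-\Omega(d)}$, each of the root's schools then has $\Omega(d)$ other claims of at least $\eta/2$. In that case it offers her $O(1/d)$.

Thus $\mathbb EW_k^2=O(d^{-2})$ and $\operatorname{Var}R_{d+1}=O(1/d)$. Chebyshev's inequality gives
$$
\mathbb P(R_k<\eta/2)\le\mathbb P(R_{d+1}<\eta/2)=O(1/d).
$$

The number of claims of at least $\eta/2$ at a school of type $a$ is therefore Poisson with mean $\rho_ad-O(1)$. The school is full once it has $2q_a/\eta$ such claims. Hence $v_a\le e^{-\rho_ad+O(\ln d)}$, and by (3),
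$$
u-\eta=\sum_a\pi_av_a/\bar\rho\le e^{-\rho_*d+O(\ln d)}.
$$

In both cases Theorem 3 completes the proof. ∎

### 3.3 Finite Market: Lower Bounds

Take any sequence of strategyproof mechanisms, and pass to a subsequence along which the loss converges to some $\ell$. Let $f_i$ be student $i$'s menu, given by Lemma 1(b). It is independent of her own list.

Her list is within total variation distance $o_n(1)$ of $d$ independent draws from $p$. We use this throughout.

*Proof of the lower bound in Theorem 1.* Here $\ell$ is also the limiting unmatched fraction. We may assume $\ell\le e^{-\rho_*d/2}$, since otherwise there is nothing to prove. Fix $\varepsilon\in(0,1/2)$.

**Step 1: little residual remains near the end of a list.** Choose a type $a^+$ with $\rho_{a^+}/q_{a^+}=\kappa$, and let $\nu=\pi_{a^+}\rho_{a^+}/\bar\rho$. Let $J$ be the set of $k-1$ independent draws from $p$, and let $j^+$ be an independent uniform school of type $a^+$. Define
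$$
r_{ik}=\mathbb E[1-f_i(J)\mid f_i],\qquad \mu_{ik}=\mathbb E[f_i(J\cup\{j^+\})-f_i(J)\mid f_i].
$$
Let $r_k$ and $\mu_k$ be the expectations of these quantities, averaged over $i$.

The expected total load of the schools of type $a^+$ is $m\nu\sum_k\mu_k+o(n)$. Comparing it with their capacity gives $\sum_k\mu_k\le1/\kappa+o_n(1)$. By submodularity $\mu_k$ is nonincreasing in $k$, so
$$
\mu_k\le\frac1{\kappa k}+o_n(1).
$$

Call $l=d-k+1$ the *depth* of position $k$. With probability $\nu^l+o_n(1)$, the last $l$ entries of a list all have type $a^+$. Given this event, submodularity shows that a random student is unmatched with probability at least $r_k-l\mu_k-o_n(1)$. Therefore
$$
r_k\le\frac l{\kappa k}+\nu^{-l}\ell+o_n(1).
$$
Put $K=\lceil d^{3/4}\rceil$. For $d$ large, and then $n$ large, we obtain
$$
r_k\le(1+\varepsilon)\frac l{\kappa d}\qquad\text{whenever }l\le K.\tag{7}
$$

**Step 2: some schools cannot be filled.** Choose a type $a^-$ with popularity $\rho_*$ and capacity $Q$. Let $y=\lfloor(1-2\varepsilon)Q\kappa d\rfloor$. Call a school of type $a^-$ *starved* if all its applications have depth at most $K$ and their depths sum to at most $y$.

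Menus may react to the presence of starved schools, so we must justify applying (7) to their applicants. Let $H_{ik}$ be the set of schools that would be starved if $i$ ranked them $k$-th. This set is determined by the other lists. The probability that $i$ is assigned to her $k$-th choice and that this school is starved is at most
$$
\mathbb E[p(H_{ik})\,r_{ik}]+o_n(1).
$$

Changing one list changes $H_{ik}$ in at most $2d$ schools. The Efron–Stein inequality gives $\operatorname{Var}p(H_{ik})=o_n(1)$. The last display therefore equals $\mathbb Ep(H_{ik})\cdot\mathbb Er_{ik}+o_n(1)$, and the first factor does not depend on $i$.

Sum over $i$ and $k$, and write $k(i,j)$ for the position of $j$ on $i$'s list. The expected total load of starved schools is at most
$$
\mathbb E\sum_{j\text{ starved}}\ \sum_{i\text{ lists }j}r_{k(i,j)}+o(n).
$$
By (7), each inner sum is at most $(1+\varepsilon)y/(\kappa d)\le(1-\varepsilon)Q$.

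In a balanced market, the numbers of empty seats and unmatched students differ by $o(n)$. If $P$ is the limiting probability that a school of type $a^-$ is starved, we conclude that
$$
\ell\ge\varepsilon Q\pi_{a^-}P/\bar\rho.\tag{8}
$$

**Step 3: counting starved schools.** Let $z=\lfloor\sqrt{\rho_*y}\rfloor$. There are $\binom yz$ sequences of $z$ positive integers with sum at most $y$. The number of them with an entry above $K$ is at most
$$
z\binom{y-K}z\le ze^{-zK/y}\binom yz\le\frac12\binom yz.
$$

In the limit, the school has a Poisson$(\rho_*d)$ number of applications, with independent uniform depths. Since $z^2=O(y)$, Stirling's formula gives
$$
P\ge e^{-\rho_*d}\frac{\rho_*^z}{z!}\cdot\frac12\binom yz\ge c\,e^{-\rho_*d}\frac{(\rho_*y)^z}{(z!)^2}=\exp\big(-\rho_*d+2\sqrt{\rho_*y}-O(\ln d)\big).
$$
Insert this in (8) and let $\varepsilon\to0$. ∎

*Proof of the lower bounds in Theorem 2.* (a) Let $H_i=\{j:f_i(\{j\})\le1/(d+1)\}$. Suppose that a school $j$ of capacity $q_*$ is the first choice of exactly $q_*(d+1)$ students. Each such student $i$ receives it with probability $f_i(\{j\})$, so $j\in H_i$ for at least one of them.

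By the Poisson limit, such schools make up an expected fraction $\exp(-q_*d\ln d+O(d))$ of all schools. A student's first choice has law $p$ and is independent of $H_i$. Hence
$$
\frac1m\sum_i\mathbb Ep(H_i)\ge\exp(-q_*d\ln d-O(d)).
$$

Given $H_i$, student $i$'s whole list lies in $H_i$ with probability at least $p(H_i)^d-o_n(1)$. By submodularity, she is then unmatched with probability at least $1/(d+1)$. Jensen's inequality yields $\ell\ge\exp(-q_*d^2\ln d-O(d^2))$.

(b) In the limit, a fraction $e^{-\rho_*d}$ of the least popular schools has no applicant. Their seats count toward the loss of every mechanism. ∎

## 4 Conclusions

We determined how quickly the loss from short lists can vanish when truthful reporting must be dominant. Almost all of the loss under Serial Dictatorship and Deferred Acceptance is avoidable when $d$ is large. A balanced market retains an unavoidable cost of strategyproofness, and a number of extra entries proportional to $\sqrt d$ offsets it.

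Two questions remain open here. One is whether lotteries over deterministic strategyproof mechanisms can attain the same rates. The other is whether these rates are compatible with ex post efficiency.

## A Missing Proofs

*Proof of Proposition 1.* Pass to a subsequence along which the expected unmatched fraction converges to $\tau$.

For fixed priorities, Deferred Acceptance is deterministic and strategyproof for students [Dubins and Freedman 1981]. Its menus therefore take values in $\{0,1\}$. So a student receives the first school on her list that belongs to a set $O_i$ determined by the other lists.

Put $Y=1-p(O_i)$ for a random student $i$. She is rejected by her first $k$ choices with probability $\mathbb EY^k+o_n(1)$. By Jensen's inequality, this is at most $\tau^{k/d}+o_n(1)$.

A constant fraction $c$ of students cannot receive their first choice, because a Poisson$(\rho_a)$ variable exceeds $q_a$ with positive probability. Taking $k=1$ gives $\tau\ge c^d$. This proves the first statement.

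The expected number of proposals per student is at most $\Lambda+o_n(1)$, where $\Lambda=\sum_{k=0}^{d-1}\tau^{k/d}$. Reveal list entries only when they are used. Let $V$ count the schools of a least popular type that have not yet received a proposal.

The next proposal reaches one of these schools with probability at most $(\rho_*+o_n(1))V/m$. If it does, $\ln(1+V)$ falls by at most $1/V$. At termination, therefore,
$$
\mathbb E\ln(1+V)\ge\ln n-\rho_*\Lambda-O(1).
$$
When $\bar\rho\ge\bar q$, Jensen's inequality shows that the loss is at least $ce^{-\rho_*\Lambda}$.

In a balanced market the loss is $\tau$. Write $\tau=e^{-x}$, so that $\Lambda\le1+d/x$. Then $x\le\rho_*d/x+O(1)$, which gives $x\le\sqrt{\rho_*d}+O(1)$.

If $\bar\rho>\bar q$, either the loss is at least $\bar q/(2\bar\rho)$, or $\tau\le\tau_0:=1-\bar q/(2\bar\rho)$. In the second case $\Lambda\le1+d\int_0^1\tau_0^x\,dx$, and the integral is less than $1$. ∎

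*Proof of Proposition 2.* When $\bar\rho\ge\bar q$, schools without applicants give the lower bound. When $\bar\rho>\bar q$, Theorem 2(b) gives the upper bound. It remains to prove the upper bounds for $\bar\rho\le\bar q$.

For a set $J$ of schools, let $I(J)$ be the set of students whose lists lie in $J$. By Hall's theorem, a maximum matching leaves $\max_J(|I(J)|-q(J))$ students unmatched. A given list lies in $J$ with probability at most $p(J)^d$.

**Sets that omit many schools.** Fix a small constant $x_0>0$. Consider sets $J$ that omit at least $x_0n$ schools and contain the lists of $k\ge\max(|J|,1)$ students. Such sets have $p(J)\le\min(1-c,Ck/n)$. For given $k$ and large $d$, a union bound shows that one exists with probability at most
$$
\Big[\Big(\frac{e(n+m)}k\Big)^2\Big(\frac{Ck}n\Big)^3(1-c)^{d-3}\Big]^k\le\Big(\frac k{2m}\Big)^k.
$$
The sum over $k\le m$ is $o_n(1)$. If $\bar\rho<\bar q$ and $x_0$ is small enough, every set with $|I(J)|>q(J)$ is of this kind. The loss is then $0$.

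**Sets that omit few schools.** Suppose the market is balanced and $J$ omits $xn<x_0n$ schools. Let $q^*=\max_aq_a$, and let $x_1>0$ be independent of $n$. If $|I(J)|-q(J)\ge2q^*x_1n$ and $n$ is large, then $x\ge x_1$, and at most $q^*xn$ students list an omitted school.

For a given $J$, put $p'=1-p(J)$. The last event has probability at most
$$
\sum_{z\le q^*xn}\frac{(2dmp')^z}{z!}\,(1-p')^{d(m-q^*xn)}.
$$
There are at most $(e/x)^{xn}$ choices of $J$. For a suitable constant $C$, the union bound is therefore at most
$$
\exp\Big(xn\big[\ln(1/x)-\rho_*d(1-Cx)+C\ln d\big]\Big).
$$

Take $x_0\le1/(2C)$ and $x_1=d^{C+1}e^{-\rho_*d}$. The bracket is convex in $x$. For large $d$ it is negative at both $x_1$ and $x_0$, so the sum of these bounds over all sizes is $o_n(1)$. The loss is thus $O(x_1)=e^{-\rho_*d+O(\ln d)}$. ∎
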